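# Rectangular Duals on Surfaces of Higher Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a rectangular dual of a triangulation, the vertices are rectangles that tile the surface and the edges are their contacts. Such representations have been studied in the plane, on the cylinder and on the torus. We determine when they exist on every closed orientable surface of genus $g\ge2$. There the rectangles cannot form a flat surface, so we ask for a non-positively curved one. We prove that a simple triangulation has such a rectangular dual if and only if none of its triangles bounds a disk with a vertex inside. The dual has at most $8g-8$ cone points and integer side lengths linear in the size of the graph, and it can be computed in polynomial time. The characterization also holds on non-orientable surfaces of negative Euler characteristic if the edge-width is large.

## 1 Introduction

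Koebe's theorem [12] represents every planar triangulation by touching disks. It extends to all closed orientable surfaces once the geometry is allowed to have the curvature that the topology demands [19]. The counterpart for rectangles is equally classical in the plane: a triangulated quadrilateral is the contact graph of a tiling by rectangles, a *rectangular dual*, exactly if it has no separating triangle [9, 13, 18, 20]. It is natural to ask whether this theorem also extends to other surfaces.

Biedl, Kindermann, and Klawitter [3] began this study. They characterized the graphs with a rectangular dual on the cylinder. On the torus, they showed how to decide whether a *given* regular edge labeling, that is, a given pattern of horizontal and vertical contacts, can be realized. Their work exposes the main difficulty on a closed surface. A pattern may be consistent at every vertex and face, and yet no choice of lengths makes all its rectangles close up.

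In this paper we turn to surfaces of higher genus. By the Gauss–Bonnet theorem, such a surface cannot be flat. We therefore keep the tiles Euclidean rectangles, three of which meet at each junction, and require that the total angle around every point is *at least* $2\pi$. On the torus this forces a flat metric, so it agrees with the definition in [3].

**Contribution.** We show that the planar obstruction is the only one in every genus $g\ge2$ (Theorem 12):

> A simple triangulation of a closed orientable surface of genus $g\ge 2$ has a rectangular dual if and only if no triangle bounds a disk with a vertex inside.

No labeling has to be given, and short non-contractible cycles are allowed. All but at most $8g-8$ junctions are ordinary T-junctions, and the others have angle $5\pi/2$ or $3\pi$. The proof gives a polynomial-time algorithm. It also covers non-orientable surfaces of negative Euler characteristic whenever the graph has a chordless, two-sided, non-separating cycle, which is the case for large edge-width. Finally, we show that one cannot ask for global horizontal and vertical directions, so regular edge labelings have to be replaced by a more flexible structure.

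The proof rests on one idea. A choice of corners can be realized if lines that run straight through the rectangles can get from anywhere to anywhere. We choose a cycle $C$ and stack its rectangles like shingles, so that $C$ works as a roundabout for such lines. It then suffices that every line can reach $C$ and that lines can make a U-turn on either side of $C$. In Section 3 we achieve this in an auxiliary graph in which the two sides of $C$ are single vertices. In Section 4 we put $C$ back.

**Related Results.** To our knowledge, no existence theorem for rectangular duals in genus at least two was known. Bonichon and Lévêque [4] constructed regular edge labelings on the torus, without geometric realization. Schramm [17] obtained planar tilings by possibly degenerate squares, and Cong [6] studied square tilings of tori and of some translation surfaces. Hersonsky [10] tiled cone surfaces of any genus with rectangles, but these correspond to edges rather than vertices. In higher genus, Schnyder woods and related orientations have been studied as combinatorial structures [1, 5, 8].

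We borrow several ideas. Our corner assignments generalize the 4-orientations of the angle map [4, 7]. Our realizability criterion parallels the one in [3] and the recurrence of train tracks [15]. The moves in Section 3 are modelled on the singletons and fans of Biedl and Derka [2] and on the contractions of Kant and He [11]. We find them by uncrossing, as in proofs of splitting-off theorems [14].

## 2 Preliminaries

### 2.1 Triangulations and Rectangular Duals

A *triangulation* of a closed connected surface is an embedded graph in which every face is an open disk with a boundary walk of length three. Throughout, $G$ is a simple triangulation with $n$ vertices of a surface $\Sigma$ with $\chi(\Sigma)<0$. Auxiliary triangulations may have loops and parallel edges. An *angle* is the sector between two consecutive edges at a vertex. We call a triangle *separating* if it bounds a disk with a vertex in its interior.

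The dual map of $G$ has a *cell* for each vertex, a *contact* for each edge, and a *junction* for each face. A *rectangular dual* of $G$ is a piecewise Euclidean metric on $\Sigma$ in which every cell is a rectangle and the total angle around every point is at least $2\pi$.

A corner of a rectangle must lie at a junction, since elsewhere the total angle would be at most $3\pi/2$. A junction has two, one, or no corners, and its angle is then $2\pi$, $5\pi/2$, or $3\pi$. There are $2n-2\chi(\Sigma)$ junctions and $4n$ corners. Hence, compared with two corners per junction, exactly $-4\chi(\Sigma)$ corners are missing. In particular, there are at most $-4\chi(\Sigma)$ cone points.

### 2.2 Corner Assignments

We allow some vertices of a triangulation to be declared *hubs*. The other vertices are *tiles*, and tiles never have loops. In $G$ itself, all vertices are tiles.

A *corner assignment* selects four angles at every tile, its *corners*, such that no face contains more than two corners. The corners divide the edges at a tile into four non-empty *sides*. We write $\bar s$ for the side opposite to $s$. A *ray* is a walk whose inner vertices are tiles and that passes each of them from one side to the opposite side.

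A *state* is a pair $(v,s)$ of a tile and one of its sides. A ray *starts in* $(v,s)$ if it leaves $v$ through $s$. The *state digraph* of $G$ has an arc from $(v,s)$ to $(u,\bar s')$ whenever an edge lies in the side $s$ of $v$ and in the side $s'$ of $u$. Thus every edge gives two arcs, and directed walks correspond to rays. Replacing every state $(v,s)$ by $(v,\bar s)$ reverses all arcs.

**Lemma 1.** *If $G$ has a corner assignment with a strongly connected state digraph, then $G$ has a rectangular dual whose side lengths are integers of size at most $4|E(G)|$.*

*Proof.* For each of the $2|E(G)|$ arcs, choose a directed cycle through it. Let $w(e)\geq 1$ be the number of times that the chosen cycles use the two arcs of the edge $e$. The sum of $w$ over a side $s$ of $v$ counts the cycles that leave $(v,s)$ and the cycles that enter $(v,\bar s)$. So it equals the number of cycles through $(v,s)$ plus the number through $(v,\bar s)$. This number is the same for $s$ and $\bar s$, and it is at most $4|E(G)|$.

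We can therefore make every cell a rectangle with the assigned corners in which the contact $e$ has length $w(e)$. Every junction has at most two corners, and hence angle at least $2\pi$. ∎

### 2.3 Counting Corners

**Surplus.** The *surplus* of a set $W$ of tiles is
$$\delta(W)=\sum_{\text{faces }f}\min\{2,|f\cap W|\}-4|W|.$$
The triangulation is *sound* if $\delta(W)\ge0$ for all $W$. This is clearly necessary for a corner assignment to exist. The surplus is additive over the connected components of $W$. It is also submodular, since each term is:
$$\delta(W\cap W')+\delta(W\cup W')\le\delta(W)+\delta(W').$$

**Lemma 2.** *Let a closed walk of length $L\in\{1,2,3\}$ bound an open disk that contains no hub. Then the disk is a face, or the tiles inside it form a set of negative surplus.*

*Proof.* If the disk contains $k$ vertices, then it contains $2k+L-2$ faces. For $k=0$ this forces a single face. For $k\ge1$, a face with $j$ edges on the walk contributes at most $2-j$ to the sum. So the surplus is at most $2(2k+L-2)-L-4k=L-4$. ∎

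In particular, a triangulation with a separating triangle has no rectangular dual.

**Rims.** Let $\ell(W)$ be the number of faces with exactly one vertex in $W$. Let $\chi(W)$ be the Euler characteristic of the subcomplex induced by $W$. If $F_i$ faces have exactly $i$ vertices in $W$, then $W$ induces $(F_2+3F_3)/2$ edges. It follows that
$$\delta(W)=\ell(W)-4\chi(W).\tag{1}$$

For connected $W$, a thin neighborhood $N(W)$ of this subcomplex is a surface with Euler characteristic $\chi(W)$. Follow one of its boundary circles. In each face with exactly one vertex in $W$, record the edge opposite to that vertex. These edges form a closed walk, a *rim* of $W$. The rims have total length $\ell(W)$. A rim of length zero is a single vertex, all of whose neighbors are in $W$.

We call $W$ a *disk*, or a *$k$-disk*, if $N(W)$ is a disk and $\ell(W)=k$. Deleting $W$ then leaves a face that is an open disk bounded by the rim. A vertex may occur at several *positions* of the rim. The *picture* of $W$ is the plane graph formed by $W$, its incident edges and the rim, with a separate vertex for each position.

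**The planar case.** A *framed graph* is a plane graph with triangular inner faces, at least one inner vertex, and an outer 4-cycle $v_S,v_W,v_N,v_E$. We regard the outer vertices as hubs. By Lemma 2, a sound framed graph is simple and has no separating triangle.

**Theorem 3 ([9, 13]).** *Let a framed graph be simple and without separating triangles. Then its inner vertices can be represented by rectangles that tile a rectangle, with no four sharing a point, such that the bottom, left, top and right sides of the large rectangle represent $v_S,v_W,v_N$ and $v_E$.*

We call the resulting corners a *planar assignment*. The four faces at outer edges get one corner each, and all other inner faces get two. Every ray runs steadily up, down, left or right. So it can be continued until it ends at $v_N$, $v_S$, $v_W$ or $v_E$, respectively.

## 3 Triangulations with Two Hubs

A *hub triangulation* is a sound triangulation $T$ of a closed surface other than the sphere, with exactly two hubs $X$ and $Y$, whose tiles induce a simple graph. By a *component* of $T$ we mean a component of the graph induced by the tiles.

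A corner assignment *drains* if every state starts a ray that ends at a hub. A *U-turn* at a hub is a ray that starts and ends at that hub; a loop counts as one. Our goal is an assignment that drains and has U-turns at both hubs. We obtain it by contracting tiles into the hubs.

### 3.1 Blocks and Moves

A *ring* is a connected set $W$ of tiles with $\chi(W)=0$ and $\ell(W)=1$.

**Lemma 4.** *Let $W$ be a connected set of tiles of a hub triangulation. If $\delta(W)=0$, then $W$ is a 4-disk. If $\delta(W)=1$, then $W$ is a 5-disk or a ring. One rim of a ring is a loop at a hub, and its other rim, if there is one, is a single hub. In particular, every ring is a component.*

*Proof.* By (1), the only further possibility is $\chi(W)=\ell(W)=0$. Then $N(W)$ is an annulus or a Möbius band, and every rim is a single vertex. In the first case the surface is a sphere. In the second case only one vertex lies outside $W$. Both are excluded.

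A ring has one rim of length one, which is a loop and hence lies at a hub. If $N(W)$ is an annulus, then the other rim is a single vertex $v$. It is not a tile, since $W\cup\{v\}$ would be a 1-disk. ∎

A set of tiles is *tight* if its surplus is zero. By submodularity, the union of all tight sets is tight. We call its connected components *tight blocks*; they are 4-disks. Every other tile is a *block* by itself. We use repeatedly that a set containing such a tile has surplus at least one. This applies to every tile on the rim of a tight block.

**Moves.** Let $B$ be a block adjacent to a hub $h$. A *move* for $B$ at $h$ has two steps.

1. If $B$ is tight, replace it by a single tile $z$ that is joined to the four positions of its rim. Call the result $T/B$. Otherwise let $B=\{z\}$ and $T/B=T$.
2. Choose an edge $e=zh$. Let $e,za,zt_1,\dots,zt_m,zb$ be the edges at $z$ in cyclic order, where $m\ge1$ by soundness. Delete $za$ and $zb$, and contract $e$ into $h$.

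We call $a$ and $b$ the *apexes* of $e$. The four faces at $za$ and $zb$ are distinct, because $z$ has no loop. So the result $T'$ is a triangulation of the same surface. Its tiles are those outside $B$, and they induce a simple graph. The move is *legal* if $T'$ is sound.

The second step removes only the two faces at $e$. Hence, for every set $W$ of tiles of $T'$,
$$\delta_{T'}(W)=\delta_{T/B}(W)-[a\in W]-[b\in W],\tag{2}$$
where a bracket is $1$ if its condition holds and $0$ otherwise.

**Lemma 5.** *A draining assignment of $T'$ yields one of $T/B$, and a draining assignment of $T/B$ yields one of $T$. Both steps preserve the existence of a U-turn at each hub.*

*Proof.* *From $T'$ to $T/B$.* Copy all corners. Give $z$ corners in the two faces at $za$ and the two faces at $zb$. Its sides are then $\{e\}$, $\{za\}$, $\{zt_1,\dots,zt_m\}$ and $\{zb\}$. If $a$ has a corner in the face $zat_1$, shift it across the edge $az$ into the face $hza$. Treat $b$ symmetrically. Now every face has at most two corners.

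The edges of $T'$ are the edges of $T/B$ other than $e$, $za$ and $zb$. At every old tile, they are divided into sides exactly as before. So a ray of $T'$ is a ray of $T/B$, except that it may now end at $z$ with an edge $zt_i$. In that case it continues through $e$ to $h$. Hence all old states drain, and U-turns survive. A ray that leaves $z$ reaches a hub or an old tile at once, so the states of $z$ drain as well.

*From $T/B$ to $T$.* Let $B$ be tight. Its picture is a sound framed graph, and we give $B$ a planar assignment. Each of the four faces with one vertex in $B$ gets one corner from $B$, in place of the corner of $z$. All other corners are copied. At a tile on the rim, an edge to $z$ is replaced by a bundle of edges in the same side. Every passage of a ray through $z$ can be replaced by a ray through $B$, and every state in $B$ starts a ray to the rim. ∎

### 3.2 Finding Legal Moves

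**Lemma 6.** *Let $B$ be a tight block. If some move for $B$ is illegal, then $B$ lies in a ring $K$, and the tiles of $K$ can be given corners such that all their states drain.*

*Proof.* The tile $z$ of $T/B$ has neighbors $h,a,t,b$ in cyclic order. The faces with at least two vertices in $B$ contribute $4|B|-4$ to the surplus of every superset of $B$. So for every set $W$ disjoint from $B$, we have $\delta_{T/B}(W\cup\{z\})=\delta_T(W\cup B)$. Removing $z$ gives
$$\delta_{T/B}(W)=\delta_T(W\cup B)+[a,t\in W]+[t,b\in W].\tag{3}$$
Moreover, $\delta_T(W\cup B)\ge1$ if $W$ contains $a$ or $b$. By (2) and (3), the move is therefore illegal only if some $W$ satisfies
$$a,b\in W,\qquad t\notin W,\qquad \delta_T(W\cup B)=1.$$
Discarding the components of $W\cup B$ that avoid $B$, we may assume that $K=W\cup B$ is connected.

The set $W$ is connected too. Otherwise it has two components $W_a\ni a$ and $W_b\ni b$, and
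$$\delta_T(K)=\delta_T(W_a\cup B)+\delta_T(W_b\cup B)-\delta_T(B)\ge2.$$
In $T/B$, the tile $z$ is attached to $W$ by two edges and no face. Hence $\chi(K)=\chi(W)-1\le0$. So $K$ is a ring, $t$ is a hub, and $W$ is a disk.

In $T/B$, the rim of $W$ uses $zh$ twice, $zt$ twice, and the loop on the rim of $K$ once. It thus has the form $z_1,p,z_2,q,q'$. Here $p,q,q'$ are positions of hubs, and $z_1$ and $z_2$ are positions of $z$. The only edge from $z_1$ into $W$ goes to $a$, and the only edge from $z_2$ goes to $b$.

In the picture of $W$, delete $z_1a$ and contract $z_1p$ into $p$. This removes the face $z_1pa$ and gives a framed graph with outer cycle $p,z_2,q,q'$. A set $D\subseteq W$ has surplus $\delta_{T/B}(D)-[a\in D]$ in this graph, which is non-negative by (3). Give $W$ a planar assignment, and give $z$ its four angles. Every face at $z$ contains only one other tile, so no face has three corners.

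The edges $az$ and $ap$ lie in the same side of $a$. Hence a ray that enters $W$ from $z_1$ can be continued to $q$. A ray that enters $W$ from $z_2$ can be continued to $q'$. So the states of $z$ drain. Every state in $W$ starts a ray to $p$, $q$, $q'$ or $z_2$, and hence drains as well. Finally, expand $z$ into $B$ as in Lemma 5. ∎

**Lemma 7.** *Let $K$ be a component and $h$ a hub, and suppose that no tight block in $K$ is adjacent to $h$.*

*(a) If the move along an edge $zh$ with $z\in K$ is illegal, then some 5-disk contains both apexes and avoids $z$. In particular, the move is legal if an apex is a hub.*

*(b) If $K$ is not a ring and some such move is illegal, then at least two tiles of $K$ have a legal move at $h$.*

*Proof.* (a) The apexes are adjacent to $h$, so a set containing one of them has surplus at least one. By (2), an illegal move thus yields a set $W\not\ni z$ with $\delta(W)=1$ that contains both apexes. By additivity they lie in the same connected component of $W$, and this component has surplus one. It is adjacent to the tile $z$, so it is not a ring. By Lemma 4 it is a 5-disk. We say that it *obstructs* the edge $zh$.

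(b) We begin with a claim.

*Claim 1. If $W$ obstructs $e=zh$, then no disk contains $W\cup\{z\}$.*

Suppose that a disk does, and delete $W$ from its picture. This leaves a bounded face with a boundary walk of length five that traverses $e$ twice. So $e$ is a bridge of the remaining plane graph. The cycle that bounds this face from the outside avoids $e$, and hence has length at most three. It encloses $W$, which contradicts Lemma 2.

Now fix an edge $e=zh$ with apexes $a$ and $b$ that is obstructed by $W$.

*Claim 2. If $u\in W$ and the edge $uh$ has an apex in $W$, then the move along $uh$ is legal.*

Otherwise some $W'$ obstructs $uh$. The set $W\cap W'$ contains that apex, so $\delta(W\cap W')\ge1$. By submodularity, the connected set $W\cup W'$ has surplus at most one. It contains $W'\cup\{u\}$, so by Claim 1 it is not a disk. Hence it is a ring and equals $K$, a contradiction.

The rim of $W$ traverses $e$ twice, say between the positions $z_1,h_1$ and between the positions $z_2,h_2$. Suppose first that $h_1$ or $h_2$ has at least two edges into $W$ in the picture. Then two consecutive such edges lead to distinct tiles, and both moves are legal by Claim 2.

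So assume that $h_1$ and $h_2$ have one edge into $W$ each, going to $a$ and to $b$. As the tiles induce a simple graph, we have $a\ne b$, and hence $h_1\ne h_2$. Also $z_1\ne z_2$, since otherwise $W\cup\{z\}$ would be a disk. The rim has length five, so one of its edges joins $\{z_1,h_1\}$ to $\{z_2,h_2\}$. This edge is not $z_1z_2$, because $z$ has no loop. It is not $h_1z_2$ or $h_2z_1$, because then $a$ or $b$ would have two edges to $z$. So it is $h_1h_2$. Then both $ah$ and $bh$ have the hub $h$ as an apex, and both moves are legal by (a). ∎

Lemmas 6 and 7 together give the following.

> (★) If a hub $h$ is adjacent to a component that is not a ring, then some block of this component has a legal move at $h$.

**Lemma 8.** *Every hub triangulation has a draining corner assignment.*

*Proof.* We use induction on the number of tiles. If a legal move exists, we apply Lemma 5. Otherwise, every component $K$ is a ring by (★). The loop on the rim of $K$ lies on a face with a tile of $K$, so this tile has an edge to a hub with a hub as an apex. Since no move is legal, Lemma 7(a) shows that $K$ contains a tight block adjacent to that hub. So Lemma 6 provides corners for $K$. No face contains tiles of two components, and hence these choices can be combined. ∎

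### 3.3 From Draining Assignments to U-Turns

**Proposition 9.** *Every hub triangulation without loops has a draining corner assignment with U-turns at both hubs.*

*Proof.* Perform legal moves that create no loop for as long as possible. By Lemma 5, we may thus assume that $T$ has no loop and that every legal move creates one. A move at a hub can create a loop only at that hub.

Since $T$ has no loop, it has no ring, and every face contains a tile. By (★), each hub has a legal move. We distinguish two cases.

*Case 1: There are legal moves at $X$ and at $Y$ for two different blocks $B_X$ and $B_Y$.*

The move at $X$ creates a loop, which by Lemma 2 does not bound a disk without hubs. This loop arises from a cycle $\gamma_X$ of $T$ through $X$ and tiles of $B_X$. So $\gamma_X$ does not bound a disk without hubs either. Define $\gamma_Y$ in the same way. The two cycles are disjoint.

If $\gamma_Y$ bounded a disk, then this disk would contain $X$ and hence all of $\gamma_X$. Then $\gamma_X$ would bound a disk without hubs. So $\gamma_Y$ is non-contractible.

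Perform the move for $B_X$, which gives $X$ a loop. From now on we perform only moves at $Y$. They preserve the loop at $X$. They also preserve the existence of a non-contractible closed walk through $Y$ that avoids $X$.

As long as $Y$ has no loop, this walk shows that $Y$ is adjacent to a tile. It also shows that $Y$ is not adjacent to a ring. Indeed, by Lemma 4, the ring and $Y$ would be the vertices inside a disk bounded by a loop at $X$, and the walk could not leave this disk. So by (★) we can continue until $Y$ has a loop as well.

Now every assignment has U-turns at both hubs, and Lemmas 8 and 5 finish this case.

*Case 2: A single block $B$ accounts for all legal moves.*

We claim that in $T/B$ all edges at $z$ lead to hubs. If $B$ is tight, then $z$ has degree four. It has two edges to $X$ and two edges to $Y$, because the moves at both hubs create loops.

If $B=\{z\}$ is not tight, then no tight block is adjacent to a hub, since it would have a legal move by Lemma 6. Suppose that $z$ is adjacent to a tile. Then some face contains $z$, a hub $h$ and a tile $w\ne z$. The move along $wh$ is illegal. By Lemma 7(b), two different tiles have legal moves, a contradiction. This proves the claim.

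As there are no loops, the edges $e_1,e_2,\dots,e_d$ at $z$ lead alternately to $X$ and $Y$, and $d\ge4$. Give $z$ the sides $\{e_1\}$, $\{e_2\}$, $\{e_3\}$ and $\{e_4,\dots,e_d\}$. Then $e_1,e_3$ is a U-turn at one hub, and $e_2,e_4$ is a U-turn at the other. The block $B$ is a component, so we can use Lemma 8 for all other components. Finally, we expand $z$ by Lemma 5. ∎

## 4 Rectangular Duals in Higher Genus

### 4.1 From the Graph to a Hub Triangulation

Call a cycle of $G$ *suitable* if it is chordless, two-sided, and does not separate $\Sigma$. The *edge-width* of $G$ is the length of a shortest non-contractible cycle.

**Lemma 10.** *If $\Sigma$ is orientable, then $G$ has a suitable cycle. If $\Sigma$ is non-orientable, then the same holds provided that the edge-width of $G$ exceeds a constant depending only on $\Sigma$.*

*Proof.* A cycle is non-separating exactly if its homology class modulo 2 is non-zero. So a chord splits a non-separating cycle into two shorter cycles, at least one of which is non-separating. Repeating this gives a chordless non-separating cycle, which is two-sided if $\Sigma$ is orientable.

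For non-orientable $\Sigma$ we use a theorem of Robertson and Seymour [16]: a fixed graph embedded in $\Sigma$ is a surface minor of every graph embedded in $\Sigma$ with sufficiently large face-width. In a triangulation, the face-width equals the edge-width. Hence $G$ has three disjoint homotopic cycles that are two-sided and non-separating. Two of them bound an annulus that contains the third. A shortest non-contractible cycle in the interior of this annulus is suitable. ∎

From now on, $G$ has no separating triangle, and $C$ is a suitable cycle with a fixed direction. We call its two sides its *banks*. On the left bank, *forward* is the direction of $C$. On the right bank, *forward* is the opposite direction. This asymmetry is what later turns the two U-turns into a closed circuit.

**Lemma 11.** *There is a subgraph $G_0\supseteq C$ of $G$ with the following properties.*

*(i) Cutting along $C$ and shrinking the left bank to a hub $X$ and the right bank to a hub $Y$ turns $G_0$ into a hub triangulation $T$ without loops.*

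*(ii) Every face of $G_0$ is a face of $G$ or is bounded by a walk $x,c_0,\dots,c_r,x'$, where $r\ge1$, the vertices $x,x'$ are not on $C$, and $c_0,\dots,c_r$ runs forward along a bank.*

*(iii) Inside a face of the second kind, no edge of $G$ joins $x'$ to a position $c_p$ with $p<r$.*

*Proof.* Call a subgraph containing $C$ a *skeleton* if each of its faces is an open disk whose boundary walk has at most three steps outside $C$. The graph $G$ is a skeleton. Let $G_0$ be a minimal one.

We claim that every face of $G_0$ has exactly three such steps. Zero steps are impossible since $C$ bounds no disk. One step is impossible since $C$ has no chord. Suppose that there are two. If they use different edges, then deleting one of these edges merges the face with another face and gives a smaller skeleton. If they use the same edge, then this edge has an end outside $C$, which has degree one in $G_0$. Deleting that end leaves a face with zero steps, which is impossible.

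So cutting and shrinking yields a triangulation $T$. Its surface is connected and has Euler characteristic $\chi(\Sigma)+2\le1$, so it is not a sphere. The tiles induce a subgraph of $G$. No edge has hubs at both ends, since $C$ has no chord.

If $T$ were not sound, then by (1) it would contain a $k$-disk with $k\le3$. Deleting this disk from $G_0$ would give a smaller skeleton. This proves (i).

Every face of $T$ has at most one angle at a hub. Hence every face of $G_0$ is bounded by a triangle or by a walk as in (ii). A face bounded by a triangle is a face of $G$, since $G$ has no separating triangle. This proves (ii).

If an edge $c_px'$ violates (iii), then put it into $G_0$ in place of $c_rx'$. The region between these two edges passes to the adjacent face, and $T$ does not change. In the cyclic order at $x'$, the edge to $C$ has moved closer to the edge $x'x$. Edges that avoid $C$ are never replaced, so this process ends. ∎

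### 4.2 From U-Turns to a Rectangular Dual

**Theorem 12.** *Let $G$ be a simple triangulation with $n$ vertices of a closed surface $\Sigma$ with $\chi(\Sigma)<0$. If $\Sigma$ is non-orientable, assume that a suitable cycle is given. Then $G$ has a rectangular dual if and only if it has no separating triangle. In that case, a rectangular dual with integer side lengths of size at most $12(n-\chi(\Sigma))$ can be computed in polynomial time.*

*Proof.* Necessity follows from Lemma 2. For sufficiency, take $C$, $G_0$ and $T$ from Lemmas 10 and 11. By Proposition 9, $T$ has a draining assignment with U-turns at both hubs. We extend it to an assignment of $G$ whose state digraph is strongly connected. Since $|E(G)|=3(n-\chi(\Sigma))$, Lemma 1 then gives the rectangular dual.

**Assigning the corners.** In every face of $G_0$ that is a face of $G$, copy the corners from $T$. Let $F$ be any other face, with boundary $x,c_0,\dots,c_r,x'$. Draw $F$ and the part of $G$ inside it in the plane, with a separate vertex for each boundary position. Outside $F$, add a vertex $v_E$ adjacent to $c_0,\dots,c_r,x'$. The result is a framed graph $P_F$ with
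$$v_S=c_0,\qquad v_W=x,\qquad v_N=x'.$$

The graph $P_F$ is simple because $G$ is. A separating triangle that avoids $v_E$ would be a separating triangle of $G$. Every triangle through $v_E$ is a face, because $C$ has no chord and by Lemma 11(iii). So $P_F$ has a planar assignment. In it, $c_1,\dots,c_r$ are stacked along the right side of the large rectangle.

We keep all corners that lie inside $F$. These are four corners for every vertex inside $F$, and the two left corners of each of $c_1,\dots,c_r$. The faces at the edges $c_0x$ and $xx'$ have only one corner so far. If $x$ has a corner in $F$ in the assignment of $T$, then we put it into the first of these faces. If $x'$ has one, then we put it into the second.

No face has more than two corners. The tiles of $T$ have four corners each, and their edges in $G_0$ are divided into sides as in $T$. A vertex $c$ of $C$ gets two corners on each bank, namely in the face of $G_0$ that contains the edge of $C$ preceding $c$ on that bank. So we have a corner assignment of $G$.

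Two opposite sides of $c$ contain its two edges of $C$. The other two are its *cross sides*, one on each bank. Each cross side is the left side of $c$ in some graph $P_F$. On each bank, the two corners of $c$ come before all edges of $G_0$ that leave $c$ on that bank. This gives the following property.

> (†) An edge that leaves $c$ on a bank lies in the same side as the forward edge of $C$ if it belongs to $G_0$, or if it lies inside a face $F$ and ends at the position $c_0$ of $F$.

**The central states.** Let $C^+$ be the set of states that leave a vertex of $C$ in the direction of $C$. Let $C^-$ be the set of their opposite states. Each of these two sets forms a directed cycle in the state digraph. We call their states *central*.

Every ray of $T$ is a ray of $G$. By (†), the U-turn at $X$ leads from $C^+$ to $C^-$. Since forward is reversed on the right bank, the U-turn at $Y$ leads from $C^-$ to $C^+$. Hence all central states lie in one strongly connected component.

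**Every state reaches a central state.** For the states of the tiles of $T$, this holds because the assignment of $T$ drains, together with (†).

Every other non-central state is a state of a vertex inside some face $F$, or it is a cross side of a vertex of $C$. In both cases it starts a ray in some graph $P_F$. We follow this ray.

- If it runs left, then it cannot enter any of $c_1,\dots,c_r$, whose right sides contain only the edge to $v_E$. So it reaches $x$, which is a tile of $T$. This case includes all cross sides.
- If it runs up or down, then it enters some $c_p$ with $p\ge1$ through its bottom or top side, or it reaches $c_0$ or $x'$. In the first two cases it continues in a central state, by (†) in the case of $c_0$. In the last case it has reached a tile of $T$.
- If it runs right, then it enters some $c_p$ with $p\ge1$ through a cross side. In $G$ it continues through the other cross side, and the first case applies.

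Passing to opposite states reverses all arcs and preserves the set of central states. So every state can also be reached from a central state, and the state digraph is strongly connected.

**Run-time analysis.** Since $\delta$ is submodular, we can in polynomial time test soundness, find a set of negative surplus, and compute the union of all tight sets. In particular, we can list the legal moves. There are at most $n$ moves in total. In Lemma 11, it suffices to perform the deletions and replacements named in the proof for as long as possible, and there are polynomially many of them. Planar assignments can be found in linear time [11], and Lemma 1 needs one graph search per arc. ∎

### 4.3 Two Consequences

The theorem extends to graphs that are not triangulated, if gaps between the rectangles are allowed.

**Corollary 13.** *Let $H$ be a simple graph that is cellularly embedded, without a separating triangle, in a closed orientable surface of genus at least two. Then $H$ is the contact graph of interior-disjoint rectangles in a non-positively curved piecewise Euclidean metric on this surface.*

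*Proof.* In every face of length $L\ge4$, insert a cycle of $2L$ new vertices, alternately one for each angle and one for each edge of the boundary walk. Join each of them to the vertex of its angle or to the two ends of its edge. Then add a vertex adjacent to the whole cycle. The result is a simple triangulation that contains $H$ as an induced subgraph. Every triangle through a new vertex is a face, so there is no separating triangle. Apply Theorem 12 and remove the new rectangles. ∎

In the plane and on the torus, every contact is horizontal or vertical. This cannot be required in higher genus, and the bound on the number of cone points cannot be lowered.

**Observation 14.** *For every $g\ge2$ there is a simple triangulation of genus $g$ without separating triangles in which every rectangular dual has exactly $8g-8$ cone points, all of angle $5\pi/2$. In none of these duals can the contacts be labeled horizontal and vertical consistently with the rectangles.*

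*Proof.* Take the barycentric subdivision of a simple triangulation of genus $g$. All its triangles are faces. Every face contains a vertex of degree four, and all angles of that vertex must be corners. So no junction lacks more than one corner, and exactly $8g-8$ junctions have a single corner. Around such a junction, the label of the contacts would change exactly once, which is impossible. ∎

## 5 Concluding Remarks

We have shown that, on closed orientable surfaces of genus at least two, separating triangles are the only obstruction to a rectangular dual of a simple triangulation.

Our proof has three limitations. It assumes that the graph is simple. On non-orientable surfaces it needs a suitable cycle, and we do not know whether the characterization holds without one. Finally, it needs negative Euler characteristic, because it relies on cone points to let every ray drain. For $\chi(\Sigma)=0$, a closed row of tiles can be tight and Lemma 4 fails. Our results therefore do not cover the torus or the Klein bottle.

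Two algorithmic questions remain. Can the rectangular dual be computed in linear time, as in the plane? And how hard is it to recognize the triangulations that have a rectangular dual with global horizontal and vertical directions?
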